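# Information neutrality and preference for information with arbitrary Lipschitz drivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazrak [*Ann. Appl. Probab.* **14** (2004) 2149–2175] determined when a backward stochastic differential equation (BSDE), or a generalized stochastic differential utility (GSDU), has the same solutions in two nested Brownian filtrations, for drivers that depend on the intensity only through its norm. We solve both problems for all Lipschitz drivers, without symmetry or smoothness assumptions. We then characterize, again for every Lipschitz BSDE, the weaker property that the solutions agree at time zero. If the driver is affine on no time interval, this property already forces them to agree at all times. Finally, we determine the Lipschitz aggregators that always prefer more information, a question left open by Lazrak.

*Key words and phrases.* Backward stochastic differential equation, recursive utility, immersion of filtrations, resolution of uncertainty.

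## 1. Introduction

A person may care about when she learns an outcome even if she can do nothing about it. Kreps and Porteus (1978) built this attitude into recursive utility. In continuous time it appears in the stochastic differential utility of Duffie and Epstein (1992), for which Skiadas (1998) showed that a convex aggregator produces a preference for early information. The GSDU of Lazrak and Quenez (2003) lets the aggregator depend also on the intensity $z$ of the utility process. It thereby includes the multiple-priors model of Chen and Epstein (2002).

Lazrak (2004) calls such a model *information neutral* between filtrations $\mathcal F\subset\mathcal G$ if its solutions in the two filtrations are the same processes. Assuming that the driver depends on $z$ only through $|z|$, he proves that neutrality holds exactly when the Brownian motion of $\mathcal F$ is an orthogonal transform of that of $\mathcal G$. This is the immersion property of Brémaud and Yor (1978). For GSDUs he also imposes smoothness and nondegeneracy conditions. The radial assumption excludes the Chen–Epstein driver $-\sum_i\kappa_i|z_i|$ in dimension two or more.

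We go further in three directions.

1. Theorems 1 and 2 remove all of these extra assumptions. Neutrality means that the Brownian motions are related by an orthogonal transform *that preserves the driver*. For a GSDU, this is required only at the dates and utility levels that consumption can influence.
2. A choice between information structures is made at time zero, so indifference should only involve initial values. Theorem 3, our main result, characterizes this *ex ante neutrality* for every Lipschitz driver. It shows that wherever the driver is not affine, $\mathcal G$ can carry no advance information about $\mathcal F$.
3. Theorem 4 answers the monotonicity question in the conclusion of Lazrak (2004), for comparisons over all pairs of filtrations. A GSDU always prefers more information if and only if, on the attainable range, its aggregator is independent of $z$ and convex in utility.

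Within a single filtration, the recovery of a driver from its solutions is well understood; see Briand, Coquet, Hu, Mémin and Peng (2000), Jiang (2008) and Shi, Fan and Jiang (2026). Our short-time arguments are of that type, and our use of forward equations follows Lazrak (2004). Bensaid, Dumitrescu, Matoussi and Sabbagh (2026) characterize the drivers whose initial value depends only on the law of the claim. In discrete time, Strzalecki (2013) and Li (2020) relate ambiguity attitudes to attitudes toward information. Theorem 3 differs from these results in that it draws conclusions about one given pair of filtrations. Its difficulty is that the coarser Brownian motion is not known beforehand to be a semimartingale in the finer filtration.

Section 2 sets up the model and Section 3 gives examples. Sections 4, 5 and 6 treat the three directions in turn, and Section 7 concludes.

## 2. The model

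### 2.1. Context and definitions

Let $\mathcal F\subset\mathcal G$ be filtrations on $[0,T]$ satisfying the usual conditions. Each has the predictable representation property with respect to an $n$-dimensional Brownian motion, written $W^{\mathcal F}=W$ and $W^{\mathcal G}=B$. In particular, all their martingales are continuous. The initial $\sigma$-fields need not be trivial.

The letter $\mathcal A$ stands for either filtration, and $\mathcal H^2(\mathcal A)$ for its predictable processes in $L^2(dt\otimes dP)$. For processes, "a.e." and "in measure" refer to $dt\otimes dP$. The section of $S\subset[0,T]\times\Omega$ at time $t$ is $S_t$. An *orthogonal process* is a $\mathcal G$-predictable process of orthogonal $n\times n$ matrices. Constants $C$ may change from line to line.

**(A)** The driver $h_t(x)=h(t,\omega,y,z)$ is $\mathcal F$-predictable and $K$-Lipschitz in $x=(y,z)$, and $h(0)\in\mathcal H^2(\mathcal F)$.

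For $\xi\in L^2(\mathcal F_T)$, let $(Y^{\mathcal A}(\xi),Z^{\mathcal A}(\xi))$ solve
$$Y_t=\xi+\int_t^Th_s(Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW^{\mathcal A}_s,\tag{1}$$
and put $D_t(\xi)=Y^{\mathcal G}_t(\xi)-Y^{\mathcal F}_t(\xi)$. We write $\mathcal E^{\mathcal A}_{s,t}(X)$ for the value at time $s$ of the solution with horizon $t$ and terminal value $X\in L^2(\mathcal A_t)$. We set $\Phi^{\mathcal A}_t(X)=E[\mathcal E^{\mathcal A}_{0,t}(X)]$.

**(B)** Consumption takes values in a nonempty Borel set $\mathcal C\subset\mathbb R$. The aggregator $f(t,c,y,z)$ is Borel and $K$-Lipschitz in $(y,z)$, and $|f(t,c,0,0)|\le K(1+|c|)$.

A *plan* is a $\mathcal C$-valued process $c\in\mathcal H^2(\mathcal F)$. Its GSDU $(U^{\mathcal A}(c),V^{\mathcal A}(c))$ solves (1) with $\xi=0$ and $h_t=f(t,c_t,\cdot)$.

**Definition 1.** The BSDE is *neutral* if $Y^{\mathcal F}(\xi)=Y^{\mathcal G}(\xi)$ for all $\xi\in L^2(\mathcal F_T)$. It is *ex ante neutral* if $E[Y_0^{\mathcal F}(\xi)]=E[Y_0^{\mathcal G}(\xi)]$ for all such $\xi$. The same terms apply to the GSDU, with $U^{\mathcal A}(c)$ in place of $Y^{\mathcal A}(\xi)$ and $c$ ranging over all plans.

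**Definition 2.** The aggregator *prefers information* if $E[U_0^{\mathcal G}(c)]\ge E[U_0^{\mathcal F}(c)]$ for every pair $\mathcal F\subset\mathcal G$ as above, on any probability space, and every plan $c$. It is *averse to information* if the reverse inequality always holds.

### 2.2. Mathematical background

We use the standard theory of Lipschitz BSDEs [Pardoux and Peng (1990), El Karoui, Peng and Quenez (1997)]. Solutions exist, are unique and satisfy the comparison theorem. They depend in a Lipschitz way on the terminal value in $L^2$ and on additive perturbations of the driver in $\mathcal H^2$, with constants depending only on $K$ and $T$. Predictable choices of maximizers, and of solutions of pointwise equations, are made by the usual selection theorems [Aliprantis and Border (2006), Chapter 18]. If a continuous process is a semimartingale in both filtrations, the integral of a bounded $\mathcal F$-predictable process against it is the same in both.

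*Forward solutions.* Given $\zeta\in L^2(\mathcal F_t)$ and $Z\in\mathcal H^2(\mathcal F)$, solve
$$dX_s=-h_s(X_s,Z_s)\,ds+Z_s\cdot dW_s,\qquad X_t=\zeta.\tag{2}$$
Then $Y^{\mathcal F}(X_T)=X$ on $[t,T]$. When $Z=0$, the process $X$ also solves the $\mathcal G$-equation, and we write $\widehat\zeta=X_T$. Thus $Y^{\mathcal F}_t(\widehat\zeta)=Y^{\mathcal G}_t(\widehat\zeta)=\zeta$, and ex ante neutrality implies
$$\Phi^{\mathcal F}_t=\Phi^{\mathcal G}_t\quad\text{on }L^2(\mathcal F_t),\qquad 0\le t\le T.\tag{3}$$

*Slopes and deflators.* The function
$$g_t(v)=\sup_{x,\ \delta>0}\frac{h_t(x+\delta v)-h_t(x)}{\delta}$$
is predictable, sublinear in $v$ and at most $K|v|$. It is therefore the support function of a compact convex set $\Sigma_t\subset\mathbb R^{1+n}$. This set is a single point exactly when $h_t$ is affine, so
$$N=\{(t,\omega):h_t\text{ is not affine}\}$$
is $\mathcal F$-predictable.

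An $\mathcal A$-*deflator* is a solution of $d\Gamma=\Gamma(a\,dt+\theta\cdot dW^{\mathcal A})$, $\Gamma_0=1$, whose *slope* $k=(a,\theta)$ is $\mathcal A$-predictable with $k_t\in\Sigma_t$. Put $\Gamma_{s,t}=\Gamma_t/\Gamma_s$. Uniformly over deflators, $\sup_t\Gamma_t^{\pm1}$ is bounded in every $L^q$, $q<\infty$, and $\|\Gamma_{s,t}-1\|_q\le C_q\sqrt{t-s}$.

Every increment $h_t(x)-h_t(\bar x)$ equals $k\cdot(x-\bar x)$ for some $k\in\Sigma_t$. Hence, for $X,\bar X\in L^2(\mathcal A_t)$, there is a deflator with
$$\mathcal E^{\mathcal A}_{s,t}(X)-\mathcal E^{\mathcal A}_{s,t}(\bar X)=E[\Gamma_{s,t}(X-\bar X)\mid\mathcal A_s]\qquad\text{for all }s\le t.\tag{4}$$

## 3. Some examples of filtrations and utilities

*Multiple priors.* The orthogonal symmetries of $h=-\sum_i\kappa_i|z_i|$, with all $\kappa_i>0$, are the signed permutations that preserve the weights. Theorem 1 and Corollary 1 show that neutrality and ex ante neutrality both mean that $dW=M\,dB$ with $M$ in this finite group. This holds for $W^i=\int\operatorname{sgn}(B^i)\,dB^i$. When $n=2$, it fails if this $W$ is rotated by $\pi/4$, although immersion still holds.

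*Changing the speed of information.* Let $\beta$ be a Brownian motion with augmented natural filtration $\mathcal B$, and let $\pi$ be an increasing piecewise linear bijection of $[0,T]$. The filtration $\mathcal B^\pi_t=\mathcal B_{\pi(t)}$ is generated by the Brownian motion $\int\dot\pi(t)^{-1/2}d\beta_{\pi(t)}$. Suppose that $\pi(t)>t$ on an open interval and $\pi(t)=t$ elsewhere. A driver that vanishes on this interval is ex ante neutral between $\mathcal B$ and $\mathcal B^\pi$, but is not neutral. So the two notions differ in general.

*A quadratic driver.* For $h=-|z|^2/2$, bounded $\xi$ and trivial initial $\sigma$-fields, $Y_0=-\log E[e^{-\xi}]$ in every filtration. Thus the Lipschitz condition in Theorem 3 cannot be relaxed to quadratic growth.

## 4. Characterization of information neutrality

For an $\mathcal F$-predictable set $S$, put $W^S=\int1_S\,dW$.

**Lemma 1.** *Suppose that*
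$$\big\|E[W^S_u-W^S_t\mid\mathcal G_t]\big\|_2\le C(u-t)\qquad\text{for all }t<u.\tag{5}$$
*Then $dW^S=1_S(M\,dB+b\,dt)$ for an orthogonal process $M$ and some $b\in\mathcal H^2(\mathcal G)$, with $M=I$ and $b=0$ off $S$. Moreover, $E[b_t\mid\mathcal F_t]=0$ for a.e. $t$.*

*Proof.* By (5), the functional $H\mapsto E\int H\cdot dW^S$ on elementary $\mathcal G$-predictable processes is bounded for the $\mathcal H^2$ norm. Let $b$ represent it. Then $W^S-\int b\,dt$ is a continuous $\mathcal G$-martingale with bracket $\int1_SI\,dt$. Its integrand with respect to $B$ is therefore orthogonal on $S$ and zero elsewhere. Since $\int1_{S^c}\,dW^S=0$, we have $b=0$ off $S$. The last assertion holds because the functional vanishes on $\mathcal F$-predictable processes. $\square$

### 4.1. The BSDE problem

We say that $M$ *preserves $h$ on $S$* if, a.e. on $S$,
$$h_t(y,M_t^\top z)=h_t(y,z)\qquad\text{for all }(y,z).\tag{6}$$

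**Theorem 1.** *Under* (A), *the following are equivalent:*

(a) *The BSDE is neutral.*

(b) *$W=\int M\,dB$ for an orthogonal process $M$ that preserves $h$ on $[0,T]\times\Omega$.*

*Proof.* Under (b), $(Y^{\mathcal F},M^\top Z^{\mathcal F})$ solves the $\mathcal G$-equation, which gives (a). The converse is the case $D=0$, $S=[0,T]\times\Omega$ of the next lemma. $\square$

The general form of the lemma is needed in Section 5.

**Lemma 2.** *Let $S$ be $\mathcal F$-predictable. Suppose that, for every $t\in(0,T)$:*

(α) *$E[D_t(\xi)\mid\mathcal F_t]=0$ on $S_t$ for all $\xi\in L^2(\mathcal F_T)$;*

(β) *$1_{S_t}D_t(\xi_m)/m\to0$ weakly in $L^2$ whenever $\xi_m\in L^2(\mathcal F_T)$ and $\|\xi_m\|_2=O(m)$.*

*Then $W^S=\int1_SM\,dB$ for an orthogonal process $M$ that preserves $h$ on $S$.*

*Proof. Step 1: a decomposition in $\mathcal G$.* Fix $0<t<u$. Let $\chi$ be a coordinate of $W_u-W_t$, and let $\xi_m=\widehat{m\chi}$, continued from time $u$. The a priori estimate and the Cauchy–Schwarz inequality give
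$$\big\|Y^{\mathcal A}_t(\xi_m)-mE[\chi\mid\mathcal A_t]\big\|_2\le C\sqrt{u-t}\,\big(1+m\sqrt{u-t}\big).$$
By (β) and weak lower semicontinuity of the norm, $\|1_{S_t}E[\chi\mid\mathcal G_t]\|_2\le C(u-t)$. Stochastic Fubini and Lebesgue differentiation give
$$W^S_u-W^S_t=\lim_{\varepsilon\downarrow0}\frac1\varepsilon\int_t^{u-\varepsilon}1_{S_r}(W_{r+\varepsilon}-W_r)\,dr\quad\text{in }L^2.$$
Hence (5) holds. Take $M$ and $b$ from Lemma 1 and set
$$e_t(y,z)=h_t(y,M_t^\top z)-h_t(y,z)+b_t\cdot z.\tag{7}$$
This vanishes off $S$ and is $2K$-Lipschitz in $y$.

*Step 2: a short-time estimate.* Let $X$ solve (2) from $X_t=y$ with $Z=z1_S1_{(t,t+\varepsilon]}$. On $[t,t+\varepsilon]$ it solves the $\mathcal G$-equation with driver $h_s-e_s(X_s,z)$. By linearization, for some $\mathcal G$-deflator,
$$D_t(X_T)=E\Big[\int_t^{t+\varepsilon}\Gamma_{t,s}\,e_s(X_s,z)\,ds\Bigm|\mathcal G_t\Big].$$
Since $\|X_s-y\|_2\le C\sqrt\varepsilon(1+|y|+|z|)$ on this interval,
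$$\begin{aligned}\Big\|\frac{D_t(X_T)}\varepsilon-e_t(y,z)\Big\|_1&\le\frac C\varepsilon\int_t^{t+\varepsilon}\|e_s(y,z)-e_t(y,z)\|_2\,ds\\&\quad+C\sqrt\varepsilon\,\big(1+|y|+|z|+\|e_t(y,z)\|_2\big).\end{aligned}\tag{8}$$
For fixed $(y,z)$, the right-hand side tends to zero with $\varepsilon$ for a.e. $t$.

*Step 3: conclusion.* By (α), (8) and $E[b_t\mid\mathcal F_t]=0$, we have $E[h_t(y,M_t^\top z)\mid\mathcal F_t]=h_t(y,z)$ for a.e. $t$. Let $\nu$ be the standard Gaussian law on $\mathbb R^n$. Its orthogonal invariance gives
$$\begin{aligned}&E\iint|h_t(y,M_t^\top z)-h_t(y,z)|^2\,\nu(dz)\,dt\\&\qquad=2E\iint h_t(y,z)\big[h_t(y,z)-h_t(y,M_t^\top z)\big]\nu(dz)\,dt=0.\end{aligned}$$
By continuity in $(y,z)$, (6) follows, and $e_t(y,z)=b_t\cdot z$.

Now apply (8) with $(0,mz)$ in place of $(y,z)$, restrict to $S_t$ and divide by $m$. Letting $m\to\infty$ with (β), and then $\varepsilon\to0$, gives $b_t\cdot z=0$ on $S_t$ for a.e. $t$. Hence $b=0$. $\square$

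### 4.2. The GSDU case

Let $I_t$ be the set of time-$t$ utilities of deterministic plans. These utilities solve ordinary differential equations and do not depend on the filtration. Switching from one plan to another at a variable time shows that $I_t$ is an interval. By continuity in time, the set
$$O=\{(t,y):y\in\operatorname{int}I_t\}$$
is open in $[0,T]\times\mathbb R$. The flows of the differential equations are injective, so the projection of $O$ on the time axis has the form $[0,T^*)$, with $T^*=0$ if $O$ is empty. For $t\ge T^*$, the set $I_t$ is a single point.

**Theorem 2.** *Under* (B), *the following are equivalent:*

(a) *The GSDU is neutral.*

(b) *There is an orthogonal process $M$ such that $W_t=\int_0^tM\,dB$ for $t\le T^*$ and, a.e. on $[0,T^*]\times\Omega$,*
$$f(t,c,y,M_t^\top z)=f(t,c,y,z)\qquad\text{for all }c\in\mathcal C,\ y\in I_t,\ z\in\mathbb R^n.$$

We first record three facts about plans.

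**Lemma 3.** (a) *There are bounded deterministic plans $c^1,c^2,\dots$ such that, for a.e. $t$, the functions $f(t,c^j_t,\cdot)$ are dense in $\{f(t,c,\cdot):c\in\mathcal C\}$ for locally uniform convergence.*

(b) *For every plan, $U^{\mathcal A}_t(c)\in\overline{I_t}$. In particular, $V^{\mathcal A}(c)=0$ a.e. after $T^*$.*

(c) *Let $c$ be a plan, and let $\chi$ be $\mathcal F_u$-measurable with finitely many values, all in $I_u$. Some plan equals $c$ up to time $u$, is a function of $(t,\chi)$ afterward, and has time-$u$ utility $\chi$ in both filtrations.*

*Proof.* (a) Take a countable base of the space of continuous functions on $\mathbb R^{1+n}$. For each basic open set $G$ and each integer $l$, select $c$ measurably in $t$ from the Borel set $\{(t,c):|c|\le l,\ f(t,c,\cdot)\in G\}$. Where the section is empty, use a fixed element of $\mathcal C$.

(b) Write $(U,V)$ for the solution. Choose $c^{(l)}_t$ among $c^1_t,\dots,c^l_t$ to minimize $|f(t,\cdot,U_t,V_t)-f(t,c_t,U_t,V_t)|$. The minimum decreases to zero in $\mathcal H^2$, so the corresponding solutions converge to $U$. By comparison, each of them lies between the solutions with drivers $\min_{j\le l}f(t,c^j_t,\cdot)$ and $\max_{j\le l}f(t,c^j_t,\cdot)$. These two solutions are utilities of deterministic plans.

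(c) On $\{\chi=y\}$, continue with a deterministic plan whose time-$u$ utility is $y$. $\square$

*Proof of Theorem 2.* (b) ⇒ (a). By Lemma 3(b), $(U^{\mathcal F},M^\top V^{\mathcal F})$ solves the $\mathcal G$-equation.

(a) ⇒ (b). Fix $j$ and put $h_t=f(t,c^j_t,\cdot)$. By Lemma 3(c) and approximation, $\mathcal E^{\mathcal F}_{s,u}$ and $\mathcal E^{\mathcal G}_{s,u}$ agree on all $I_u$-valued elements of $L^2(\mathcal F_u)$.

Fix $z$ and a rectangle $[t_1,t_2]\times[y-2r,y+2r]\subset O$. For $t_1\le s<u\le t_2$, let $X$ solve (2) from $X_s=y$ with $Z=z1_{(s,\tau]}$. Here $\tau$ is the first time that $|X-y|=r$, capped at $u$. If $u-s$ is small, then $|X_u-y|\le2r$, and Doob's inequality gives $P(\tau<u)\le C(u-s)$.

Hence $X$ also solves the $\mathcal G$-equation on $[s,u]$, with some intensity $Z'$, and
$$Z\cdot dW=Z'\cdot dB+\big[h(X,Z)-h(X,Z')\big]dt.\tag{9}$$
Quadratic variations give $|Z'|=|Z|$, so the drift in (9) is bounded by $2K|z|$. Also $E[u-\tau]\le C(u-s)^2$, so $\|W_u-W_\tau\|_2\le C(u-s)$. Therefore
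$$\|E[z\cdot(W_u-W_s)\mid\mathcal G_s]\|_2\le C(u-s).$$
For $T_1<T^*$, the time intervals of finitely many such rectangles cover $[0,T_1]$. Lemma 1 with $S=[0,T_1]\times\Omega$ therefore applies. Letting $T_1\uparrow T^*$, we obtain $dW=M\,dB+b\,dt$ on $[0,T^*)$.

Define $e$ by (7). Identifying both parts of (9) gives $Z'=M^\top z$ and $e_t(X_t,z)=0$ on $(s,\tau]$. So $|e_t(y,z)|\le2Kr$ there. Apply this on the cells of a partition of $[t_1,t_2]$. The omitted sets $(\tau,u]$ have total measure at most $C$ times the mesh. Letting the mesh and then $r$ tend to zero gives $e_t(y,z)=0$ a.e. on $[t_1,t_2]\times\Omega$. Using countably many rectangles and continuity, $e_t$ vanishes on $\overline{I_t}\times\mathbb R^n$ a.e. before $T^*$.

The vector $w_t=\int z\,h_t(U_t(c^j),z)\,\nu(dz)$ is deterministic. Integrating $z\,e_t(U_t(c^j),z)=0$ against $\nu$ gives $b_t=w_t-M_tw_t$. Hence $|b_t|^2=2w_t\cdot b_t$. Since $E[b_t]=0$, we get $b=0$. The invariance of $f$ now follows for every $c^j$, and for every $c\in\mathcal C$ by Lemma 3(a). $\square$

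**Remark 1.** For radial drivers the invariance conditions are automatic. Theorem 1 then reduces to Lazrak's Theorem 1, and Theorem 2 gives the conclusion of his Theorem 2 whenever $T^*=T$. His assumption (H3) is not needed. As printed, that assumption asks for $f(t,\cdot,0,z)$ to be bounded on $\mathbb R$ with derivative bounded away from zero, which is impossible.

## 5. Characterization of ex ante neutrality

Off $N$, write $h_t(y,z)=h_t(0,0)+\alpha_ty+\vartheta_t\cdot z$. On $N$, set $(\alpha,\vartheta)=0$. Let $\ell_t=\int_0^t1_N\,ds$.

**Theorem 3.** *Under* (A), *the BSDE is ex ante neutral if and only if the following three conditions hold:*

(i) *For every $\xi\in L^2(\mathcal F_T)$, $E[\xi\mid\mathcal G_t]=E[\xi\mid\mathcal F_t]$ a.e. on $N$.*

(ii) *$W^N=\int1_NM\,dB$ for an orthogonal process $M$ that preserves $h$ on $N$.*

(iii) *The processes $\int\vartheta\cdot dW$ and $\int\vartheta\cdot dB$ coincide.*

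*In that case $Y^{\mathcal G}(\xi)=Y^{\mathcal F}(\xi)$ a.e. on $N$, and $Y^{\mathcal F}_t(\xi)=E[Y^{\mathcal G}_t(\xi)\mid\mathcal F_t]$ for all $t$.*

Necessity is the main task. We show that certain extremal deflators are common to the two filtrations. Near suitable claims, the $\mathcal G$-solution is almost linear, with one of these deflators as its derivative. This remains true along any ray that the time-zero value cannot detect. Two parallel rays stay at a bounded distance, so different extremal deflators must give the same derivative along them. This excludes such rays wherever $h$ is not affine.

### 5.1. Extremal deflators

**Lemma 4.** *The pairs $(Y^{\mathcal F}(\xi),Z^{\mathcal F}(\xi))$ are dense, for convergence in measure, among $\mathcal F$-predictable $\mathbb R^{1+n}$-valued processes.*

*Moreover, let $(R,Q)$ solve the $\mathcal F$-equation with driver $g$, with $R_0$ constant. For all $t$ and $r>0$ there are $\zeta\in L^2(\mathcal F_t)$ and $\delta\in(0,1)$ such that*
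$$\Phi^{\mathcal F}_t(\zeta+\delta R_t)-\Phi^{\mathcal F}_t(\zeta)\ge\delta(R_0-r).\tag{10}$$

*Proof.* It suffices to approximate a bounded elementary process equal to $(y_i,z_i)$ on $(t_i,t_{i+1}]$. The mesh $\Delta$ may be taken arbitrarily small. We construct a solution of (2) cell by cell. On the $i$th cell, take $Z=(\lambda_i,0,\dots,0)$ until $X$ hits $y_i$, and $Z=z_i$ afterward.

As $\lambda_i\to\infty$, the hitting time tends to $t_i$ in probability. Indeed, on the time scale $\lambda_i^{-2}$ the martingale part is a standard Brownian motion, which is recurrent, while the drift contribution tends to zero. After the hitting time, $E\sup|X-y_i|^2\le C\Delta$ over the rest of the cell. Choosing $\Delta$ small, and then the $\lambda_i$ large in succession, proves density.

For the second assertion, put $v=(R,Q)$. Subdividing increments shows that $\sup_x[h_t(x+\delta v_t)-h_t(x)]/\delta\to g_t(v_t)$ as $\delta\downarrow0$. So we can choose $\delta$ and a predictable process $x$ such that
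$$\varrho=g(v)-\frac{h(x+\delta v)-h(x)}\delta\in[0,2K|v|]$$
has arbitrarily small $\mathcal H^2$ norm. By density and dominated convergence, we may take $x=(Y^{\mathcal F}(\xi),Z^{\mathcal F}(\xi))$. Then $x+\delta v$ solves the equation with driver $h+\delta\varrho$. The a priori estimate gives (10) with $\zeta=Y_t^{\mathcal F}(\xi)$. $\square$

We call a pair $(\Gamma,R)$ of $\mathcal F$-adapted processes a *probe* if it has the following properties.

(P1) $\Gamma$ is a deflator in $\mathcal F$ and in $\mathcal G$, with slopes $(a,\theta)$ and $(a,\tilde\theta)$ such that $\int\theta\cdot dW=\int\tilde\theta\cdot dB$.

(P2) $R$ solves the $\mathcal F$-equation with driver $g$, and $R_0$ is constant.

(P3) $\Gamma R$ is a $\mathcal G$-martingale, and $\Gamma'R$ is a $\mathcal G$-supermartingale for every $\mathcal G$-deflator $\Gamma'$.

(P4) For all $s<t$, the quantity
$$\mu(r)=\sup\big\{\|\Gamma'_{s,t}-\Gamma_{s,t}\|_2:\ \Gamma'\text{ a }\mathcal G\text{-deflator},\ E[\Gamma'_tR_t]\ge R_0-r\big\}$$
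tends to zero as $r\downarrow0$.

**Lemma 5.** *Assume ex ante neutrality. For each integer $p\ge1$ there are probes $(\Gamma^1,R^1)$ and $(\Gamma^2,R^2)$, depending on $p$, such that a.e. on $N$ their $\mathcal F$-slopes differ for all sufficiently large $p$.*

*Proof. Step 1: construction in $\mathcal F$.* Put $p_1=p+2$ and $p_2=-p$. The matrix $(p_ip_j-p_i\delta_{ij})$ has positive diagonal and determinant $p(p+2)$, so it is positive definite. Hence $x_1^{p_1}x_2^{p_2}$ is strictly convex on $(0,\infty)^2$. For $k^i=(a_i,\theta_i)$, define
$$q(k^1,k^2)=\sum_ip_i\big(a_i-\tfrac12|\theta_i|^2\big)+\tfrac12\Big|\sum_ip_i\theta_i\Big|^2,\qquad\Lambda_t=\max_{\Sigma_t\times\Sigma_t}q.$$
Choose an $\mathcal F$-predictable pair $(k^1,k^2)$ that maximizes over $\Sigma_t\times\Sigma_t$, in lexicographic order, the five quantities
$$q,\qquad a_1-\tfrac12|\theta_1|^2,\qquad|\theta_1|^2,\qquad a_2-\tfrac12|\theta_2|^2,\qquad|\theta_2|^2.$$
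On the diagonal, $q(k,k)=2a+|\theta|^2$ is bounded independently of $p$. At two distinct points, ordered so that $a_1\ge a_2$, we have $q\to\infty$ as $p\to\infty$. So $k^1\ne k^2$ on $N$ for large $p$.

Let $\Gamma^i$ be the $\mathcal F$-deflator with slope $k^i$, and put
$$L_t=(\Gamma^1_t)^{p_1}(\Gamma^2_t)^{p_2}e^{-\int_0^t\Lambda\,ds},\qquad R^i=p_iL/\Gamma^i.$$
Then $L$ is the stochastic exponential of $\int\sum_ip_i\theta_i\cdot dW$. Itô's formula gives
$$dR^i=-k^i\cdot v^i\,dt+Q^i\cdot dW,\qquad v^i=(R^i,Q^i)=(L/\Gamma^i)\,\nabla_{k^i}q.$$
Replacing $k^i$ by any $k=(a,\theta)\in\Sigma_t$ cannot increase $q$, so
$$\nabla_{k^i}q\cdot(k-k^i)\le-\tfrac12p_i(p_i-1)|\theta-\theta_i|^2.$$
Since $\partial q/\partial a_i=p_i\ne0$, the slope $k^i$ is the *unique* maximizer of $k\cdot v^i$ over $\Sigma_t$. This gives (P2), with $R^i_0=p_i$.

*Step 2: the terminal values in $\mathcal G$.* By (10), (3) and (4), the supremum of $E[\Gamma'_TR^i_T]$ over $\mathcal G$-deflators is at least $p_i$. It is attained: solve the $\mathcal G$-equation with driver $g$ and terminal value $R^i_T$, and select a maximizing slope. Call the resulting slope $\tilde k^i$ and its deflator $\tilde\Gamma^i$.

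Define $\tilde L$ from $\tilde\Gamma^1,\tilde\Gamma^2$ by the formula for $L$. Then $E[\tilde L_T]\le1$, with equality only if $q(\tilde k^1,\tilde k^2)=\Lambda$ a.e. On the other hand, convexity gives
$$\tilde L_T\ge L_T+\sum_iR^i_T(\tilde\Gamma^i_T-\Gamma^i_T),$$
and the right-hand side has expectation at least $1$. So equality holds throughout. Thus $(\tilde k^1,\tilde k^2)$ maximizes $q$ a.e., and $\tilde\Gamma^i_T=\Gamma^i_T$ by strict convexity.

*Step 3: the whole paths.* By the lexicographic choice, $\tilde a_1-\frac12|\tilde\theta_1|^2\le a_1-\frac12|\theta_1|^2$. Since $E\log\tilde\Gamma^1_T=E\log\Gamma^1_T$, equality holds a.e. It follows that $\int_0^T\theta_1\cdot dW=\int_0^T\tilde\theta_1\cdot dB$. The next criterion gives $|\tilde\theta_1|\le|\theta_1|$, and the Itô isometry forces equality a.e.

Now $\int_0^t\theta_1\cdot dW$ is the conditional expectation of $\int_0^t\tilde\theta_1\cdot dB$ given $\mathcal F_t$, and the two have the same $L^2$ norm. They are therefore equal, and $\tilde\Gamma^1=\Gamma^1$. The last two criteria give the same conclusions for $i=2$. This proves (P1).

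*Step 4: extremality in $\mathcal G$.* We now have $R^i=p_i\tilde L/\tilde\Gamma^i$, so the computation of Step 1 can be repeated in $\mathcal G$. It yields a process $\tilde v^i$ for which $\tilde k^i$ is the unique maximizer of $k\cdot\tilde v^i$ over $\Sigma_t$. For a $\mathcal G$-deflator $\Gamma'$ with slope $k'$, the drift of $\Gamma'R^i$ is $-\Gamma'(\tilde k^i-k')\cdot\tilde v^i\le0$. This proves (P3).

Suppose $E[\Gamma'_tR^i_t]\to R^i_0$ along a sequence of deflators. Their inverses have bounded moments, so $(\tilde k^i-k')\cdot\tilde v^i\to0$ in measure on $[0,t]\times\Omega$. By compactness and uniqueness of the maximizer, $k'\to\tilde k^i$ in measure there. The slopes are bounded, so $\Gamma'_{s,t}\to\Gamma^i_{s,t}$ in $L^2$. This proves (P4). $\square$

### 5.2. Perturbations that leave the initial value unchanged

The next lemma adapts an idea of Fitzpatrick (1984): a Lipschitz function is differentiable at a point where it is as steep as possible.

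**Lemma 6.** *Let $(\Gamma,R)$ be a probe, $0\le s<t$ and $\varepsilon>0$. There are $\zeta,\zeta^-\in L^2(\mathcal F_t)$, $\sigma\in(0,1)$ and $\gamma>0$ with the following property. If $X_0,X_1\in L^2(\mathcal G_t)$ satisfy $\|X_1-X_0\|_2\le\sigma$ and*
$$|\Phi^{\mathcal G}_t(\chi+X_j)-\Phi^{\mathcal F}_t(\chi)|\le\gamma\qquad\text{for }\chi\in\{\zeta,\zeta^-\},\ j=0,1,\tag{11}$$
*then*
$$\big\|\mathcal E^{\mathcal G}_{s,t}(\zeta+X_1)-\mathcal E^{\mathcal G}_{s,t}(\zeta+X_0)-E[\Gamma_{s,t}(X_1-X_0)\mid\mathcal G_s]\big\|_1\le\varepsilon\sigma.\tag{12}$$

*Proof.* Let $0<r\le\kappa<1$, to be fixed below. Lemma 4 gives $\delta$, $\zeta^-$ and $\zeta=\zeta^-+\delta R_t$ with $\Phi^{\mathcal F}_t(\zeta)-\Phi^{\mathcal F}_t(\zeta^-)\ge\delta(R_0-r)$. Put $\sigma=\delta\kappa$ and $\gamma=\delta r$.

Let $\Gamma'$ be the deflator in (4) for the pair $(\zeta+X_0,\zeta^-+X_0)$, and $\Gamma''$ the one for $(\zeta+X_1,\zeta^-+X_0)$. By (11),
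$$E[\Gamma'_tR_t]\ge R_0-3r,\qquad E[\Gamma''_tR_t]\ge R_0-C\kappa,$$
where $C$ depends only on $K$ and $T$. The variable inside the norm in (12) equals
$$\delta E[(\Gamma''_{s,t}-\Gamma'_{s,t})R_t\mid\mathcal G_s]+E[(\Gamma''_{s,t}-\Gamma_{s,t})(X_1-X_0)\mid\mathcal G_s].$$
By (P3), replacing $\Gamma''$ by $\Gamma$ in the first term can only increase it. So the positive part of this variable has expectation at most
$$\delta\mu(3r)\|R_t\|_2+\sigma\mu(C\kappa).$$
Choose $\kappa$, and then $r$, so that this is at most $\varepsilon\sigma/2$. Exchanging $X_0$ and $X_1$ bounds the negative part. $\square$

**Lemma 7.** *Assume ex ante neutrality. Let $(d_m)$ be bounded in $L^2(\mathcal G_t)$, and suppose that*
$$\Phi^{\mathcal G}_t(\chi+\lambda1_Ad_m)\to\Phi^{\mathcal F}_t(\chi)\qquad\text{for all }\chi\in L^2(\mathcal F_t),\ A\in\mathcal F_t,\ \lambda\ge0.\tag{13}$$
*If $s<t$ and $\eta\in L^2(\mathcal F_t)$ vanishes on $\{\ell_t=\ell_s\}$, then $E[\eta d_m\mid\mathcal G_s]\to0$ in $L^1$.*

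*Proof.* We may assume $\|d_m\|_2\le1$. Fix $p$, $A$ and $\varepsilon$. Apply Lemma 6 to each probe of Lemma 5, obtaining $\zeta_i$ and $\sigma_i$ for $i=1,2$.

For $\lambda\ge1$, divide the segment from $0$ to $\lambda1_Ad_m$ into $\lceil\lambda/\sigma_i\rceil$ equal steps. By (13), condition (11) holds at all division points when $m$ is large. Summing (12) gives
$$\big\|\mathcal E^{\mathcal G}_{s,t}(\zeta_i+\lambda1_Ad_m)-\mathcal E^{\mathcal G}_{s,t}(\zeta_i)-\lambda E[\Gamma^i_{s,t}1_Ad_m\mid\mathcal G_s]\big\|_1\le2\varepsilon\lambda.$$
Subtract the two estimates and use the Lipschitz property of $\mathcal E^{\mathcal G}_{s,t}$ to get
$$\limsup_m\big\|E[(\Gamma^1_{s,t}-\Gamma^2_{s,t})1_Ad_m\mid\mathcal G_s]\big\|_1\le4\varepsilon+C\|\zeta_1-\zeta_2\|_2/\lambda.$$
Letting $\lambda\to\infty$ and then $\varepsilon\to0$ shows that the left-hand side is zero. The same holds with any $s'\in[s,t)$ in place of $s$.

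The variables $\eta\in L^2(\mathcal F_t)$ with $E[\eta d_m\mid\mathcal G_s]\to0$ in $L^1$ form a closed subspace. By the tower property, it contains $1_A(\Gamma^1_{s',t}-\Gamma^2_{s',t})$ for all $A$, $p$ and $s'\in[s,t)$.

Let $\eta'$ be orthogonal to this subspace. On $\{\eta'\ne0\}$, the ratio $\Gamma^1/\Gamma^2$ is then constant on $[s,t]$ for every $p$. Its quadratic variation, and then its drift, show that $k^1=k^2$ a.e. there. By Lemma 5, $\ell_t=\ell_s$ on $\{\eta'\ne0\}$. Hence the subspace contains every $\eta$ that vanishes on $\{\ell_t=\ell_s\}$. $\square$

### 5.3. Proof of Theorem 3

*Necessity.* Let
$$S=\{(t,\omega):t>0\text{ and }\ell_t>\ell_s\text{ for all }s<t\}.$$
This set is $\mathcal F$-predictable. By Lebesgue's density theorem it contains $N$ up to a null set.

*Step 1: rapid mixing.* Let $d_m$ be $\mathcal A_t$-measurable, with $|d_m|\le1$ and $E[d_m\mid\mathcal A_s]\to0$ in $L^1$ for each $s<t$. We claim that
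$$\Phi^{\mathcal A}_t(X+d_mX')\to\Phi^{\mathcal A}_t(X)\qquad\text{for }X,X'\in L^2(\mathcal A_t).\tag{14}$$
By (4), the difference is $E[\Gamma^{(m)}_tX'd_m]$ for some deflators $\Gamma^{(m)}$. Replace $\Gamma^{(m)}_t$ by $\Gamma^{(m)}_s$ and $X'$ by $E[X'\mid\mathcal A_s]$. The error tends to zero as $s\uparrow t$, uniformly in $m$. For fixed $s$, the new expression tends to zero by Hölder's inequality. This proves (14).

Fix $t>0$ and $\lambda\in(0,1)$. Let $A_m$ be an event of probability $\lambda$ determined by $W_t-W_{t-1/m}$, and put $d_m=1_{A_m}-\lambda$. Then (14) applies in $\mathcal F$, so (13) holds by (3). Lemma 7 gives $E[1_{S_t}d_m\mid\mathcal G_s]\to0$ for all $s<t$. Therefore (14) also applies in $\mathcal G$, to the sequence $1_{S_t}d_m$.

*Step 2: condition* (ii). Let $\xi\in L^2(\mathcal F_T)$, $\chi\in L^2(\mathcal F_t)$, and $A\in\mathcal F_t$ with $A\subset S_t$. Consider the claim equal to $\xi$ on $A\cap A_m$ and to $\widehat\chi$ elsewhere. Its time-$t$ value in $\mathcal A$ is $\chi+1_{A\cap A_m}(Y^{\mathcal A}_t(\xi)-\chi)$. Ex ante neutrality and Step 1 give, in the limit,
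$$\Phi^{\mathcal G}_t\big(\chi+\lambda1_A(Y^{\mathcal G}_t(\xi)-\chi)\big)=\Phi^{\mathcal F}_t\big(\chi+\lambda1_A(Y^{\mathcal F}_t(\xi)-\chi)\big).$$
Since $\lambda<1$, the argument on the right ranges over all of $L^2(\mathcal F_t)$ as $\chi$ varies. Hence
$$\Phi^{\mathcal G}_t\big(\zeta+\lambda1_AD_t(\xi)\big)=\Phi^{\mathcal F}_t(\zeta),\qquad\zeta\in L^2(\mathcal F_t),\quad0\le\lambda<1.\tag{15}$$

Apply Lemma 6 to any probe, with $s=0$, $X_0=0$ and $X_1=\sigma1_AD_t(\xi)/(1+\|D_t(\xi)\|_2)$. Condition (11) holds by (15). Taking expectations in (12) and using (15) again gives
$$|E[\Gamma_t1_AD_t(\xi)]|\le\varepsilon(1+\|D_t(\xi)\|_2).$$
Here $\varepsilon$ is arbitrary, and $\Gamma_t$ is positive and $\mathcal F_t$-measurable. So condition (α) of Lemma 2 holds.

If $\|\xi_m\|_2=O(m)$, then $1_{S_t}D_t(\xi_m)/m$ is bounded in $L^2$ and satisfies (13), by (15). By Lemma 7, its conditional expectation given $\mathcal G_s$ tends to zero for every $s<t$. Continuity of $\mathcal G$-martingales then gives weak convergence to zero, which is (β).

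Lemma 2 now yields $W^S=\int1_SM\,dB$, with $M$ preserving $h$ on $S$. This implies (ii).

*Step 3: condition* (iii). Off $N$, both slopes of a probe equal $(\alpha,\vartheta)$. Integrating $1_{N^c}$ against the identity in (P1) gives (iii). Consequently, the solution of
$$d\Pi=\Pi(\alpha\,dt+\vartheta\cdot dW^{\mathcal A}),\qquad\Pi_0=1,$$
is the same in both filtrations.

*Step 4: condition* (i). The variables $\xi$ that satisfy (i) form a closed subspace $\mathcal V$ of $L^2(\mathcal F_T)$. It contains $L^2(\mathcal F_0)$. By Step 2 it contains $\int_0^T1_S\phi\cdot dW$ for every $\phi\in\mathcal H^2(\mathcal F)$.

Fix $t<T$ and let $\rho=\inf\{s>t:\ell_s>\ell_t\}\wedge T$. Take a bounded $\mathcal F_\rho$-measurable $\chi$ with $E[\chi\mid\mathcal F_t]=0$. Let $X$ solve (2) from $\zeta\in L^2(\mathcal F_t)$ with $Z=0$. For $A\in\mathcal F_t$ and $\lambda\ge0$, form the variable
$$X_\rho+\lambda1_A\chi\,\Pi_t/\Pi_\rho,$$
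and continue it from $\rho$ to $T$ by (2) with $Z=0$. The driver is affine a.e. on $[t,\rho]$. So the resulting claim has time-$t$ value $\zeta+\lambda1_AE[\chi\mid\mathcal A_t]$ in $\mathcal A$. By ex ante neutrality, the constant sequence $d_m=E[\chi\mid\mathcal G_t]$ satisfies (13). Lemma 7 gives
$$E[1_{\{\ell_t>\ell_s\}}\chi\mid\mathcal G_s]=0,\qquad s<t.$$

For a.e. $s<t$, the density theorem gives $N_s\subset\{\ell_t>\ell_s\}$ almost surely. Since $N_s\in\mathcal G_s$, we obtain $E[\chi\mid\mathcal G_s]=0=E[\chi\mid\mathcal F_s]$ on $N_s$. Between $t$ and $\rho$, the set $N$ is null. After $\rho$, both conditional expectations equal $\chi$. Thus $\chi\in\mathcal V$, and by approximation $\mathcal V$ contains every $\int_t^\rho\phi\cdot dW$.

The intervals $(t,\rho]$ with $t$ rational cover the complement of $S$ in $(0,T]\times\Omega$. Predictable representation now gives $\mathcal V=L^2(\mathcal F_T)$.

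*Sufficiency.* Assume (i)–(iii). For $\chi\in L^2(\mathcal F_T)$, let $J^{\mathcal A}_t=E[\chi\mid\mathcal A_t]$, with integrand $\phi^{\mathcal A}$. We claim that
$$J^{\mathcal G}=J^{\mathcal F}\quad\text{and}\quad\phi^{\mathcal G}=M^\top\phi^{\mathcal F}\qquad\text{a.e. on }N.\tag{16}$$
The first identity is (i). If $\phi^{\mathcal F}$ vanishes off $N$, the second follows from (ii). By linearity it remains to treat the case where $\phi^{\mathcal F}$ vanishes on $N$. In either filtration, as $\varepsilon\downarrow0$,
$$E\int_0^{T-\varepsilon}1_{N_t}1_{N_{t+\varepsilon}}\frac{|J^{\mathcal A}_{t+\varepsilon}-J^{\mathcal A}_t|}{\sqrt\varepsilon}\,dt\longrightarrow\sqrt{2/\pi}\;E\int_0^T1_N|\phi^{\mathcal A}|\,dt.$$
Indeed, continuity of translations in $L^2$ lets us drop $1_{N_{t+\varepsilon}}$ and replace the increment by $\phi^{\mathcal A}_t\cdot(W^{\mathcal A}_{t+\varepsilon}-W^{\mathcal A}_t)$. By (i), the left-hand side is the same for both filtrations. So $\phi^{\mathcal G}$ also vanishes on $N$, which proves (16). By the Doob and Burkholder–Davis–Gundy inequalities, (16) extends to $\chi\in L^{3/2}(\mathcal F_T)$.

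Let $(Y,Z)$ be the $\mathcal F$-solution for $\xi$, and put $\psi=h(Y,Z)-\alpha Y-\vartheta\cdot Z$. Let $(Y',Z')$ solve the $\mathcal G$-equation with terminal value $\xi$ and driver $\psi+\alpha y+\vartheta\cdot z$. By (iii), $\Pi$ is common to both filtrations. The processes
$$\Pi Y+\int\Pi\psi\,dt\qquad\text{and}\qquad\Pi Y'+\int\Pi\psi\,dt$$
are martingales in $\mathcal F$ and $\mathcal G$, respectively, with the same terminal value in $L^{3/2}(\mathcal F_T)$. Hence $Y_t=E[Y'_t\mid\mathcal F_t]$.

On $N$ their integrands are $\Pi Z$ and $\Pi Z'$, so (16) gives $Y'=Y$ and $Z'=M^\top Z$ there. By (ii), $\psi=h(Y',Z')$ on $N$. Off $N$, $\psi=h(0,0)$. So $(Y',Z')$ solves (1) in $\mathcal G$, and all the assertions follow. $\square$

### 5.4. From time zero to all times

Say that $h$ is *affine on no time interval* if $\ell$ is almost surely strictly increasing.

**Corollary 1.** *If $h$ satisfies* (A) *and is affine on no time interval, then ex ante neutrality, neutrality and condition* (b) *of Theorem 1 are equivalent.*

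*Proof.* Under ex ante neutrality, Theorem 3 shows that the continuous processes $Y^{\mathcal F}(\xi)$ and $Y^{\mathcal G}(\xi)$ agree on a dense set of times. The rest is Theorem 1. $\square$

**Corollary 2.** *Assume* (B) *and $I_t=\mathbb R$ for all $t<T$. The GSDU is ex ante neutral if and only if the driver $f(t,c_t,\cdot)$ satisfies* (i)–(iii) *for every plan $c$. If, for some plan, this driver is affine on no time interval, then ex ante neutrality is equivalent to neutrality.*

*Proof.* Suppose the GSDU is ex ante neutral, and fix a plan $c$. By Lemma 3(c), its driver satisfies (3) for $t<T$. Applying this to $E[\xi\mid\mathcal F_t]$ and letting $t\uparrow T$ gives (3) at $T$, so Theorem 3 applies. The converse follows from Theorem 3 with $\xi=0$.

Under the last hypothesis, ex ante neutrality and Corollary 1 give $W=\int M\,dB$ on $[0,T]$. For any plan, (ii) says that $M$ preserves its driver on $N$. Condition (iii) gives $M^\top\vartheta=\vartheta$, so $M$ preserves it off $N$ too. Theorem 1 concludes the proof. $\square$

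The range condition holds, for example, if $\mathcal C=\mathbb R$ and $\partial_cf$ is bounded below by a positive constant.

## 6. Characterization of preference for information

**Theorem 4.** *Under* (B), *the following are equivalent:*

(a) *The aggregator prefers information (resp. is averse to information).*

(b) *For a.e. $t<T^*$ and every $c\in\mathcal C$, the restriction of $f(t,c,\cdot,\cdot)$ to $I_t\times\mathbb R^n$ is independent of $z$ and convex (resp. concave) in $y$.*

*Proof.* We treat preference; for aversion, reverse the inequalities.

(b) ⇒ (a). This is the argument of Skiadas (1998). By Lemma 3(b), both utilities solve the equation with driver $f(t,c_t,y,0)$. By Jensen's inequality on $\overline{I_t}$, the process $E[U^{\mathcal G}_t\mid\mathcal F_t]$ solves the $\mathcal F$-equation with this driver plus a nonnegative term. Comparison gives (a).

(a) ⇒ (b). Put $h_t=f(t,c^j_t,\cdot)$, with $c^j$ from Lemma 3. Fix $s<u<T^*$. Let $\varphi(x)$ be the value at time $s$ of the solution of $\dot y=-h_t(y,0)$, $y(u)=x$.

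We use the filtrations $\mathcal B^\pi$ of Section 3. For small $\varepsilon$, let $\pi^\pm$ be the identity outside $(s,u)$, each with one interior breakpoint, given by
$$\pi^+(s+\varepsilon)=u-\varepsilon,\qquad\pi^-(u-\varepsilon)=s+\varepsilon.$$
Then $\mathcal B^{\pi^-}\subset\mathcal B\subset\mathcal B^{\pi^+}$. Let $\chi$ be a function of the increments of $\beta$ on $[s,u]$, with finitely many values in $I_u$. The plan of Lemma 3(c) built from $c^j$ and $\chi$ is predictable in all three filtrations.

Over an interval of length $\varepsilon$, the solution differs from a conditional expectation by $O(\sqrt\varepsilon)$ in $L^2$. Under $\pi^+$, the variable $E[\chi\mid\mathcal B_{u-\varepsilon}]$ is known at time $s+\varepsilon$ and tends to $\chi$. So the time-$s$ utility tends to $E[\varphi(\chi)]$ in $L^2$. Under $\pi^-$, the utility at time $u-\varepsilon$ is $E[\chi\mid\mathcal B_{s+\varepsilon}]+O(\sqrt\varepsilon)$, which tends to $E[\chi]$. So the time-$s$ utility tends to $\varphi(E[\chi])$. In $\mathcal B$ itself, the time-$s$ utility is the constant $\mathcal E^{\mathcal B}_{s,u}(\chi)$.

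The three models coincide on $[0,s]$, and $\Phi_s$ is continuous and strictly increasing on constants. Hence (a) gives
$$\varphi(E[\chi])\le\mathcal E^{\mathcal B}_{s,u}(\chi)\le E[\varphi(\chi)].\tag{17}$$
By approximation, this holds for all bounded $I_u$-valued functions $\chi$ of those increments.

In particular, $\varphi$ is convex on $I_u$. With $\Delta=u-s$, we have locally uniformly
$$\varphi(x)=x+\int_s^uh_t(x,0)\,dt+O(\Delta^2).$$
By the Lipschitz property, almost every $s$ is a Lebesgue point of $t\mapsto h_t(y,z)$ for all $(y,z)$ at once. Fix such an $s$. Since $O$ is open, letting $u\downarrow s$ shows that $h_s(\cdot,0)$ is convex on $I_s$.

Next, let $(s,y)\in O$ and $z\in\mathbb R^n$. Take $\chi=X_u$, where $X$ is the stopped forward solution from the proof of Theorem 2. The middle term of (17) is then $y$. Moreover,
$$E[\chi]=y-\int_s^uh_t(y,z)\,dt+O(\Delta^{3/2}),\qquad E|\chi-y|=O(\Delta^{1/2}).$$
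So both outer terms of (17) equal
$$y+\int_s^u[h_t(y,0)-h_t(y,z)]\,dt+O(\Delta^{3/2}).$$
Letting $u\downarrow s$ gives $h_s(y,z)=h_s(y,0)$. Lemma 3(a) extends both conclusions to all $c\in\mathcal C$. $\square$

Combining the two cases, a GSDU is indifferent to every refinement of information exactly when, for a.e. $t<T^*$, its aggregator has the form $f_0(t,c)+f_1(t,c)y$ on the attainable range.

## 7. Conclusion

For Lipschitz BSDEs, neutrality and ex ante neutrality are both characterized with no further assumption on the driver. Nonlinearity on every time interval, in either $y$ or $z$, makes the two notions coincide. For GSDUs, Theorems 2 and 4 likewise need only the standing assumptions. Theorem 4 shows that an aggregator that depends on the intensity on its attainable range strictly prefers some refinements of information and strictly dislikes others.

Two questions are not settled here. Corollary 2 assumes that utility is unbounded in both directions, because Lemmas 4 and 7 use large claims. We also have not characterized the one-sided inequality $U_0^{\mathcal G}\ge U_0^{\mathcal F}$ for a single given pair of filtrations.

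## References

Aliprantis, C. D. and Border, K. C. (2006). *Infinite Dimensional Analysis*, 3rd ed. Springer, Berlin.

Bensaid, Z., Dumitrescu, R., Matoussi, A. and Sabbagh, W. (2026). Law-invariant BSDEs and dynamic risk measures: New characterizations. arXiv:2604.11382.

Brémaud, P. and Yor, M. (1978). Changes of filtrations and of probability measures. *Z. Wahrsch. Verw. Gebiete* **45** 269–295.

Briand, P., Coquet, F., Hu, Y., Mémin, J. and Peng, S. (2000). A converse comparison theorem for BSDEs and related properties of $g$-expectation. *Electron. Comm. Probab.* **5** 101–117.

Chen, Z. and Epstein, L. (2002). Ambiguity, risk and asset returns in continuous time. *Econometrica* **70** 1403–1443.

Duffie, D. and Epstein, L. (1992). Stochastic differential utility. *Econometrica* **60** 353–394.

El Karoui, N., Peng, S. and Quenez, M.-C. (1997). Backward stochastic differential equations in finance. *Math. Finance* **7** 1–71.

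Fitzpatrick, S. (1984). Differentiation of real-valued functions and continuity of metric projections. *Proc. Amer. Math. Soc.* **91** 544–548.

Jiang, L. (2008). Convexity, translation invariance and subadditivity for $g$-expectations and related risk measures. *Ann. Appl. Probab.* **18** 245–258.

Kreps, D. M. and Porteus, E. L. (1978). Temporal resolution of uncertainty and dynamic choice theory. *Econometrica* **46** 185–200.

Lazrak, A. (2004). Generalized stochastic differential utility and preference for information. *Ann. Appl. Probab.* **14** 2149–2175.

Lazrak, A. and Quenez, M.-C. (2003). A generalized stochastic differential utility. *Math. Oper. Res.* **28** 154–180.

Li, J. (2020). Preferences for partial information and ambiguity. *Theoretical Economics* **15** 1059–1094.

Pardoux, E. and Peng, S. (1990). Adapted solution of a backward stochastic differential equation. *Systems Control Lett.* **14** 55–61.

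Shi, X., Fan, S. and Jiang, L. (2026). Converse comparison of $g$-expectations and uniqueness of generators of BSDEs: A novel approach and some sharp results. arXiv:2611.34304.

Skiadas, C. (1998). Recursive utility and preferences for information. *Econom. Theory* **12** 293–312.

Strzalecki, T. (2013). Temporal resolution of uncertainty and recursive models of ambiguity aversion. *Econometrica* **81** 1039–1074.
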